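# A short proof of polynomial decay for the wave equation with nonlinear Dirichlet feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vanspranghe, Ferrante and Prieur proved that strong solutions of the wave equation with a nonlinear, possibly saturated, Dirichlet feedback decay polynomially in $L^2\times H^{-1}$. We prove their theorem, with the same range of exponents, by differentiating one explicit function of time. The proof needs no $H^1$ regularity of the solution, no fractional Sobolev spaces and no nonlinear integral inequality. It also removes the hypothesis that the controlled and uncontrolled parts of the boundary have disjoint closures.

## 1. The problem and the result

### Setting

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded domain with smooth boundary $\Gamma$ and outward normal $\nu$. Let $\Gamma_0\subset\Gamma$ be measurable and put $\Gamma_1=\Gamma\setminus\Gamma_0$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of real $L^2(\Omega)$, and add a subscript $\Gamma$ for those of $L^2(\Gamma)$.

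Let $A=-\Delta:H^1_0(\Omega)\to H^{-1}(\Omega)$. We equip $H^{-1}(\Omega)$ with the norm $\|w\|_{-1}=\|\nabla A^{-1}w\|$, which is dual to the norm $\|\nabla\cdot\|$ of $H_0^1(\Omega)$. Since $A^{-1}$ is bounded from $L^2(\Omega)$ to $H^2(\Omega)$, the operator
$$Bw=-\partial_\nu A^{-1}w$$
is bounded from $L^2(\Omega)$ to $L^2(\Gamma)$. By Green's formula, its adjoint $D=B^*$ is the harmonic extension operator.

The feedback system is
$$u_{tt}=\Delta u\ \text{ in }\Omega,\qquad u=-g(Bu_t)\ \text{ on }\Gamma_0,\qquad u=0\ \text{ on }\Gamma_1 .$$
We give it the same meaning as in [12]. For $X=[u,v]\in L^2(\Omega)\times L^2(\Omega)$, put
$$p=A^{-1}v,\qquad y=Bv=-\partial_\nu p,\qquad f=\mathbf 1_{\Gamma_0}\,g(y),\qquad q=u+Df .$$
On $\mathcal H=L^2(\Omega)\times H^{-1}(\Omega)$, define
$$\mathcal AX=[-v,Aq],\qquad \mathcal D(\mathcal A)=\{[u,v]\in L^2(\Omega)\times L^2(\Omega):\ q\in H^1_0(\Omega)\}.$$

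A *strong solution* is a locally absolutely continuous map $X:[0,\infty)\to\mathcal H$, with values in $\mathcal D(\mathcal A)$, such that $X'+\mathcal AX=0$ almost everywhere. This equation says that
$$u'=-\Delta p\ \text{ in }L^2(\Omega),\qquad p'=-q\ \text{ in }H^1_0(\Omega). \tag{1}$$
For a strong solution we write
$$E(t)=\tfrac12\|X(t)\|_{\mathcal H}^2=\tfrac12\|u\|^2+\tfrac12\|\nabla p\|^2,\qquad N=\|\mathcal AX(0)\|_{\mathcal H}.$$

There are two hypotheses.

**(F)** The function $g:\mathbb R\to\mathbb R$ is nondecreasing and $L$-Lipschitz, $g(0)=0$, and $|g(s)|\ge\alpha\min\{|s|,1\}$ for some $\alpha>0$ and all $s$.

**(G)** For some $x_0\in\mathbb R^d$, the field $h(x)=x-x_0$ satisfies $h\cdot\nu\le0$ on $\Gamma_1$.

Hypothesis (F) is equivalent to Assumptions 1 and 2 of [12]. Indeed, their bound $|g(s)|\ge\alpha_1|s|$ for $|s|\le S$ gives ours by monotonicity, with $\alpha=\alpha_1\min\{S,1\}$. The converse holds with $S=1$.

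### Previous results

For linear $g$, exponential stability is due to Lasiecka and Triggiani. They first proved it for $\Gamma_0=\Gamma$ under geometric restrictions [5], and later relaxed these by pseudodifferential methods [6]. Ammari [1] deduced decay estimates for the linear problem from observability and sharp regularity results; see also [7].

Recently, Marx [10] obtained semi-uniform stability estimates for abstract passive systems with saturated feedback. There, exponential stability of the linear closed loop is a hypothesis.

For the nonlinear Dirichlet problem, the best result I know is the main theorem of [12]. I know of no other proof of it.

**Theorem A** (Vanspranghe, Ferrante and Prieur [12, Theorem 3.1]). *Assume (F) and (G). Assume also that $\Gamma_0$ is nonempty and relatively open, and that $\overline{\Gamma_0}\cap\overline{\Gamma_1}=\emptyset$. Let $r\ge\max\{d-1,2\}$. Then every strong solution satisfies*
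$$E(t)\le C_u\,t^{-2/(r-1)}\qquad(t>0),$$
*where $C_u$ depends on the solution only through $E(0)$ and $N$.*

### What is new

**Theorem 1.** *Assume (F) and (G). Let $0<\beta\le2$ and $(d-2)\beta\le2$. There is $T>0$, depending only on $\Omega,x_0,L,\alpha,\beta$, such that every strong solution satisfies*
$$E(t)\le\Big(3E(0)+T\big(N^2+N^{2+\beta}\big)\Big)\Big(1+\frac tT\Big)^{-\beta}\qquad(t\ge0).$$

For $\beta=2/(r-1)$, the conditions on $\beta$ say exactly that $r\ge\max\{d-1,2\}$. So Theorem 1 contains Theorem A.

It is also more general. If $\Gamma$ is connected, the hypotheses of Theorem A force $\Gamma_0=\Gamma$. Theorem 1 applies, for example, to a disc controlled on any arc longer than a half circle.

The main contribution is the proof, which rests on two changes.

1. **The multiplier is applied only to $p$ and $q$.** Both lie in $H^1_0(\Omega)$ by the definition of a strong solution. In [12] it is also applied to $u$ and $Df$ separately. That step requires a regularity theorem for $u$, which in turn requires the disjoint closures.
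2. **The weight is a power of time, not a power of the energy.** Multiplying the energy by $t$ multiplies the dissipation by $t$. This compensates for saturation wherever $|y|\lesssim t$. What remains is an explicit error $O(t^{-\beta})$, so the final inequality is linear.

The table shows what these changes remove. Numbering refers to the arXiv version of [12].

| In [12] | Here |
|---|---|
| An $H^1$ bound for $u$, from nonhomogeneous elliptic theory and the action of $g$ and $\mathbf 1_{\Gamma_0}$ on $H^{1/2}(\Gamma)$ (Proposition 2.2) | Not needed |
| The bound $B:H^{-1/2}(\Omega)\to L^2(\Gamma)$, interpolation in negative Sobolev spaces, and fractional embeddings on $\Gamma$ | One elementary trace inequality, (2) |
| An energy-weighted space-time identity and five estimates of its terms (Lemmas 3.2–3.8) | A fixed-time identity with two error terms, (9) |
| A nonlinear integral inequality (Lemma 3.1) | Integration of a power of $t$ |

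Several ingredients are borrowed. The variable $p$ comes from [5]. The multiplier, and its combination with $t$ times the energy, go back to Morawetz [11]. Perturbed energies were used for boundary damping by Komornik and Zuazua [4]. Splitting the boundary according to the size of the feedback argument is classical [3, Chapter 9], and time-dependent thresholds appear in Martinez [9]. Estimate (11) below is the analogue, for $q$, of [12, Lemma 3.4].

## 2. Proof of Theorem 1

Besides the $H^2$ bound used to define $B$, we need only the divergence theorem and the Poincaré and Sobolev inequalities in $H^1$. The letter $C$ denotes constants depending only on $\Omega,x_0,L,\alpha,\beta$.

### Step 1. Integrations by parts

Extend $\nu$ to a smooth field $n$ on $\overline\Omega$. For a smooth vector field $F$ and $k\ge2$, the Cauchy–Schwarz inequality gives
$$\int_\Gamma|F|^k=\int_\Omega\operatorname{div}(|F|^kn)\le C_k\|F\|_{L^{2k-2}(\Omega)}^{k-1}\|F\|_{H^1(\Omega)}. \tag{2}$$
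Take $k=2$ or $k=2+\beta$. Since $(d-2)\beta\le2$, we have $H^1(\Omega)\subset L^{2k-2}(\Omega)$, so (2) extends to $F\in H^1$ by density. For $w\in L^2(\Omega)$, the field $F=\nabla A^{-1}w$ satisfies $\|F\|=\|w\|_{-1}$ and $\|F\|_{H^1}\le C\|w\|$. Hence
$$\|Bw\|_\Gamma^2\le C\|w\|_{-1}\|w\|,\qquad \int_\Gamma|Bw|^{2+\beta}\le C\|w\|^{2+\beta}. \tag{3}$$

Let $M\varphi=2h\cdot\nabla\varphi+(d-1)\varphi$. Since $\operatorname{div}h=d$, we have
$$(M\varphi,\psi)+(\varphi,M\psi)=-2(\varphi,\psi)\qquad\text{for }\varphi,\psi\in H^1_0(\Omega).$$
Therefore, for $\varphi\in H_0^1(\Omega)$,
$$(M\varphi,\varphi)=-\|\varphi\|^2,\qquad \|M\varphi\|\le C\|\nabla\varphi\|,\qquad \|M\varphi\|_{-1}\le C\|\varphi\|. \tag{4}$$
The second statement uses Poincaré's inequality. The third follows from $|(M\varphi,\psi)|=|(\varphi,M\psi+2\psi)|\le C\|\varphi\|\|\nabla\psi\|$.

Finally, let $p\in H^2(\Omega)\cap H^1_0(\Omega)$. Then
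$$\operatorname{div}\big((Mp)\nabla p-|\nabla p|^2h\big)=(Mp)\Delta p+|\nabla p|^2 .$$
On $\Gamma$ we have $p=0$ and $\nabla p=(\partial_\nu p)\nu$. Integrating gives Rellich's identity
$$(-\Delta p,Mp)=\|\nabla p\|^2-\int_\Gamma(h\cdot\nu)(\partial_\nu p)^2. \tag{5}$$

### Step 2. Consequences of monotonicity

Let $X,\tilde X\in\mathcal D(\mathcal A)$. Since $(Aq,v)_{-1}=(q,v)$ and $q-u=Df$,
$$(\mathcal AX-\mathcal A\tilde X,X-\tilde X)_{\mathcal H}=(Df-D\tilde f,v-\tilde v)=(f-\tilde f,y-\tilde y)_\Gamma\ge0. \tag{6}$$

Now let $X$ be a strong solution and put $\delta=\int_{\Gamma_0}y\,g(y)\ge0$. Taking $\tilde X=0$ in (6), and using $g(s)^2\le Ls\,g(s)$, we get
$$E'=-\delta,\qquad \|f\|_\Gamma^2\le L\delta. \tag{7}$$

Taking $\tilde X=X(0)$ shows that $\phi(s)=\|X(s)-X(0)\|_{\mathcal H}$ satisfies $\phi\phi'\le N\phi$ almost everywhere. Thus $\phi(s)\le Ns$. By (6) again, $\|X(t+s)-X(t)\|_{\mathcal H}$ is nonincreasing in $t$, so it is at most $Ns$. Consequently
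$$\|v\|^2+\|\nabla q\|^2=\|X'\|_{\mathcal H}^2\le N^2\quad\text{almost everywhere}. \tag{8}$$

### Step 3. An inequality at fixed time

Put $\rho=(u,Mp)$. By (4), this is a bounded quadratic form in $X\in\mathcal H$. So $\rho$ is locally absolutely continuous and $|\rho|\le CE$.

Fix a time at which (1) and (8) hold. Since $u=q-Df$,
$$\rho'=(-\Delta p,Mp)-(q-Df,Mq).$$
By (4) and (5), this is
$$\rho'=\|\nabla p\|^2+\|q\|^2-\int_\Gamma(h\cdot\nu)\,y^2+(f,BMq)_\Gamma. \tag{9}$$
We estimate the last two terms using an arbitrary number $R\ge1$.

If $|s|\le R$, then (F) gives $|g(s)|\ge\alpha|s|/R$. If $|s|>R$, then $s^2\le R^{-\beta}|s|^{2+\beta}$. So for all real $s$,
$$s^2\le\alpha^{-1}R\,s\,g(s)+R^{-\beta}|s|^{2+\beta}.$$
Together with (G), (3) and (8), this yields
$$\int_\Gamma(h\cdot\nu)\,y^2\le C\int_{\Gamma_0}y^2\le CR\delta+CN^{2+\beta}R^{-\beta}. \tag{10}$$

Next, (3), (4) and (8) give
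$$\|BMq\|_\Gamma^2\le C\|Mq\|_{-1}\|Mq\|\le CN\|q\|.$$
By (7) and the inequality $a_1^{1/2}a_2^{1/4}a_3^{1/4}\le\frac12a_1+\frac14a_2+\frac14a_3$,
$$|(f,BMq)_\Gamma|\le\big(C\delta N\|q\|\big)^{1/2}\le CR\delta+\tfrac14N^2R^{-2}+\tfrac14\|q\|^2. \tag{11}$$

Also, $\|u\|^2\le\frac32\|q\|^2+3\|Df\|^2$, so (7) gives
$$E\le\|\nabla p\|^2+\tfrac34\|q\|^2+C\delta.$$

Combine this with (9)–(11), and note that $R^{-2}\le R^{-\beta}$. With $K=N^2+N^{2+\beta}$, we obtain a constant $c>0$, depending only on $\Omega,x_0,L,\alpha,\beta$, such that
$$|\rho|\le cE,\qquad E-cR\delta-\rho'\le cKR^{-\beta}\quad\text{for all }R\ge1. \tag{12}$$
The exceptional set of times does not depend on $R$. We may therefore let $R$ depend on $t$.

### Step 4. The Lyapunov function

Put $T=8c$ and $\tau=t+T$, and define
$$V=\tau^3E-4\tau^2\rho .$$
Since $8|\rho|\le\tau E$, we have $\frac12\tau^3E\le V\le\frac32\tau^3E$. Apply (12) with $R=\tau/(4c)\ge2$. Almost everywhere,
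$$
\begin{aligned}
V'&=3\tau^2E-8\tau\rho-\tau^3\delta-4\tau^2\rho'\\
&\le4\tau^2\Big(E-\frac\tau4\,\delta-\rho'\Big)\\
&\le(4c)^{1+\beta}K\tau^{2-\beta}\le\tfrac12T^{1+\beta}K\tau^{2-\beta}.
\end{aligned}
$$
Integrating from $0$ to $t$, and using $3-\beta\ge1$, we get
$$\tau^3E(t)\le3T^3E(0)+T^{1+\beta}K\tau^{3-\beta}.$$
Hence
$$E(t)\le3E(0)\Big(\frac T\tau\Big)^3+TK\Big(\frac T\tau\Big)^\beta\le\big(3E(0)+TK\big)\Big(1+\frac tT\Big)^{-\beta}.$$
This proves Theorem 1, and with it Theorem A. ∎

## 3. Complements

Nothing in this section is used above. We first extend Theorem 1 to degenerate feedbacks. We then recover, for completeness, the two qualitative theorems of [12].

### Feedbacks that degenerate at zero

**Corollary 2.** *Replace the lower bound in (F) by $|g(s)|\ge\alpha\min\{|s|^m,1\}$, where $m>1$, and assume (G). Let $r\ge\max\{d-1,2,m\}$ and $\beta=2/(r-1)$. Then the estimate of Theorem 1 holds with $1+N^2+N^{2+\beta}$ in place of $N^2+N^{2+\beta}$.*

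*Proof.* Since $(m-1)\beta\le2$, the bound $|g(s)|\ge\alpha|s|/R$ still holds for $R^{-\beta/2}\le|s|\le R$. For smaller $|s|$ we have $s^2\le R^{-\beta}$. This adds $CR^{-\beta}$ to (10), which is the only place where the lower bound on $g$ was used. ∎

### Existence of solutions

This is [12, Theorem 2.1], and the argument is essentially the one given there. Let $g$ be Lipschitz and nondecreasing, with $g(0)=0$.

Given $[a,b]\in\mathcal H$, the equation $X+\mathcal AX=[a,b]$ reduces to $u=a+v$ and
$$\Theta(v):=v+A^{-1}v+D\big(\mathbf 1_{\Gamma_0}g(Bv)\big)+a-A^{-1}b=0 .$$
The map $\Theta$ is Lipschitz on $L^2(\Omega)$, and $(\Theta(v)-\Theta(\tilde v),v-\tilde v)\ge\|v-\tilde v\|^2$. So $v\mapsto v-\varepsilon\Theta(v)$ is a strict contraction for small $\varepsilon>0$, and $\Theta$ has a zero. For this zero, $q=A^{-1}(b-v)\in H^1_0(\Omega)$, so $X\in\mathcal D(\mathcal A)$. With (6), this shows that $\mathcal A$ is maximal monotone.

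By the Kōmura–Kato theorem [2, Théorème 3.1], each point in the domain of a maximal monotone operator on a Hilbert space is the initial value of a unique strong solution. Here the domain is dense, since it contains $[\psi,A\varphi]$ for all $\varphi,\psi\in C_c^\infty(\Omega)$. The solution maps therefore extend to a contraction semigroup on $\mathcal H$.

### Asymptotic stability without (G)

This is [12, Theorem 2.2]: *if $g$ is Lipschitz, nondecreasing and vanishes exactly at $0$, and $\Gamma_0$ is nonempty and relatively open, then every trajectory tends to $0$ in $\mathcal H$.*

We follow the invariance argument of [12], with (3) supplying the compactness. We use Holmgren's uniqueness theorem in the following form [8, Chapter I, §8]: a solution of the wave equation in $C([0,\infty);H^1_0)\cap C^1([0,\infty);L^2)$ whose normal derivative vanishes on $\Gamma_0\times(0,\infty)$ is zero.

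*Proof.* By density and contraction, it suffices to treat strong solutions. Step 2 applies to them unchanged.

The first inequality in (3) and the compact embedding $L^2\subset H^{-1}$ show that $B$ is compact. Hence $D$ is compact. By (8), the curve $X=[q-Df,v]$ is then Lipschitz and stays in a compact subset of $\mathcal H$. By the Arzelà–Ascoli theorem, there are $t_n\to\infty$ such that $X(t_n+\cdot)$ converges locally uniformly to some $[\bar u,\bar v]$.

By (8), $\|\bar v\|\le N$. By (3), it follows that $y(t_n+\cdot)\to\bar y:=B\bar v$ in $L^2_{\rm loc}([0,\infty);L^2(\Gamma))$. Since $\int_0^\infty\delta\,dt\le E(0)$, we get $\bar y\,g(\bar y)=0$, and so $\bar y=0$, almost everywhere on $\Gamma_0\times(0,\infty)$. By (7), also $f(t_n+\cdot)\to0$ in $L^2(0,\infty;L^2(\Gamma))$.

Put $\bar p=A^{-1}\bar v$. Passing to the limit in (1) gives $\bar u'=-\Delta\bar p$ and $\bar p'=-\bar u$. Holmgren's theorem now gives $\bar p=0$, hence $\bar u=0$. Thus $E(t_n)\to0$. Since $E$ is nonincreasing, $E(t)\to0$. ∎
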